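\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\la{\lambda}
\def\om{\omega}
\def\De{\Delta}
\def\Ga{\Gamma}
\def\hb{\hbar}
\def\Q{\mathbb Q}
\def\bP{\mathbb P}
\def\T{\mathbb T}
\def\E{\mathbf e}
\def\I{\mathfrak i}
\def\ba{\mathbf a}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\V{\mathcal V}
\def\cZ{\mathcal Z}
\def\fE{\mathfrak E}
\def\fY{\mathfrak Y}
\def\fm{\mathfrak m}
\def\M{\overline{\mathfrak M}}
\def\cM{\overline{\mathcal M}}
\def\ev{\textnormal{ev}}

\begin{document}

\title{Closed Formulas for Genus-Zero Hyperplane Integrals\\
with Any Number of Marked Points}
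\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We obtain a closed mirror formula for the equivariant genus-zero $N$-point descendant
integrals of a projective complete intersection, for every~$N$ and every multi-degree.
Its coefficients are contour integrals of an explicit determinant;
no recursion, Birkhoff factorization, or implicit change of variables remains.
A non-equivariant version holds for ample complete intersections in toric manifolds,
without semi-positivity.
We also show that every tautological integral on $\M_{0,N}(\bP^{n-1},d)$ is a sum of
$(d\!+\!1)$-fold contour integrals indexed by trees with $d$~edges,
in which multiple covers do not appear.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Zinger \cite[Theorem~1.1]{Z0} expressed the equivariant two-point descendant integrals of
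a Calabi-Yau hypersurface in $\bP^{n-1}$ through derivatives of a hypergeometric series.
The coefficients of these derivatives are produced by a recursion,
and the answer is stated up to the mirror map.
This was extended to Fano and Calabi-Yau complete intersections in \cite{Ch} and~\cite{PZ},
and to semi-positive toric settings in~\cite{Po}; see also \cite{BK} and~\cite{GT}.
Formulas with any number of marked points were obtained in~\cite{Z2}.
They require the total degree to be at most~$n$, and their coefficients are again
built from recursively defined quantities.

For arbitrary degrees, the invariants are known to be determined by hypergeometric series
in an implicit way.
The results of \cite{CG}, \cite{Ir}, \cite{CK}, and~\cite{Gi3} parametrize Givental's
Lagrangian cone. In order to read off an invariant, one must carry out a Birkhoff factorization
and then invert a mirror map in several variables.
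For primary invariants of hypersurfaces, the residue integrals of Jinzenji and Shimizu
replace the first step, but not the second; see \cite{JS} and~\cite{J3}.

In this paper both steps are carried out in closed form.
Theorem~\ref{main_thm} extends \cite[Theorem~1.1]{Z0} to all numbers of marked points and
all multi-degrees, with descendants at every point, and gives every coefficient explicitly.
Theorem~\ref{tree_thm} allows an arbitrary tautological integrand,
and Theorem~\ref{target_thm} allows more general targets.
All of these results concern genus zero and constraints generated by divisors.
We do not claim that the formulas are faster to evaluate than the known recursions.

Fix $n\ge2$ and a tuple $\ba=(a_1,\ldots,a_l)$ of positive integers, with $l\ge0$
and sum~$|\ba|$.
The $n$-torus~$\T$ acts on $\bP^{n-1}$, and
$$H_{\T}^*(\bP^{n-1})=\Q[\al_1,\ldots,\al_n,x]\big/P(x),
\qquad P(x)=\prod_{i=1}^n(x-\al_i).$$
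The hyperplane class $x$ restricts to $\al_i$ at the $i$th fixed point.
The diagonal of $\bP^{n-1}\times\bP^{n-1}$ and the euler class of
$\bigoplus_k\mathcal O(a_k)$ are represented by
$$\De(x,y)=\frac{P(x)-P(y)}{x-y}\qquad\hbox{and}\qquad E(x)=\prod_{k=1}^l(a_kx).$$
Let $\V=\bigoplus_k\pi_*\ev^*\mathcal O(a_k)$, where $\pi$ is the universal curve
over $\M_{0,N}(\bP^{n-1},d)$.
The series to be computed is
\begin{equation}\label{Zdfn_e}
\cZ^{(N)}=\sum_{d=0}^{\infty}q^d\,(\ev_1\times\ldots\times\ev_N)_*
\frac{\E(\V)}{(\hb_1-\psi_1)\ldots(\hb_N-\psi_N)}\,.
\end{equation}
Its coefficients are polynomials in $\al$ and $x_1,\ldots,x_N$, modulo $P(x_1),\ldots,P(x_N)$.
For $N=1$ and $N=2$, the degree-zero terms are defined to be $\hb_1E(x_1)$ and
$E(x_1)\De(x_1,x_2)/(\hb_1+\hb_2)$.
For $\phi\in H_{\T}^*(\bP^{n-1})$, we also put
\begin{equation}\label{Sdfn_e}
\cS(\phi)=\phi+\sum_{d=1}^{\infty}q^d\,\ev_{1*}\frac{\E(\V'')\,\ev_2^*\phi}{\hb-\psi_1}\,,
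\end{equation}
where $\V''\subset\V$ is the bundle on $\M_{0,2}(\bP^{n-1},d)$ of sections vanishing at
the second marked point.
The series $\widetilde\cZ$ and $\cZ_p$ of~\cite{Z0} are $\cZ^{(2)}$ and $\cS(x^{p+1})$.

\subsection{Main Theorems}

Let
$$A(x,y)=\prod_{k=1}^l\prod_{r=0}^{a_k-1}\big((a_k-r)x+ry\big),\qquad
I_d(x,\hb)=\frac{\prod_{k=1}^l\prod_{r=0}^{a_kd-1}(a_kx+r\hb)}{\prod_{r=1}^dP(x+r\hb)}\,.$$
The {\tt hypergeometric transform} of $g(x,\hb)$ is
\begin{equation}\label{Ydfn_e}
\fY g(x,\hb)=\sum_{d=0}^{\infty}q^dI_d(x,\hb)\,g(x+d\hb,\hb).
\end{equation}
We write $\fY_s$ for this transform in the variables $(x_s,\hb_s)$.

Our contours are circles of radii $r_j=2-2^{-j}$, $j\ge0$.
Their relevant properties are
\begin{equation}\label{radii_e}
r_{j-1}<r_j\qquad\hbox{and}\qquad r_{j-1}+r_{j+1}<2r_j\qquad\forall~j\ge1.
\end{equation}
In all contour integrals, the $\al_i$ are complex numbers with $|\al_i|<1$.
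They need not be distinct.

A {\tt chain} of length $d$ is a tuple $(w_0,\ldots,w_d)$ of variables.
For a chain and a polynomial~$u$, put
\begin{gather*}
y=w_d,\qquad \ell(u)=\sum_{j=1}^d\frac{u(w_j)-u(w_{j-1})}{w_j-w_{j-1}},\\
\Omega=\prod_{j=1}^{d-1}\frac{1}{2w_j-w_{j-1}-w_{j+1}}
\prod_{j=1}^d\frac{q\,A(w_{j-1},w_j)\,dw_j}{2\pi\I\,P(w_j)}\,.
\end{gather*}
We use chains of two kinds. Each has a form $\om$ and a linear functional~$\la$.
\begin{itemize}
\item A {\tt leg} at $(x,\hb)$ has $d\ge0$, $w_0=x$,
$$\om=\frac{\Omega}{\hb+x-w_1}\quad(\om=1~\hbox{if}~d=0),\qquad\hbox{and}\qquad
\la(u)=\frac{u(x)}{\hb}+\ell(u).$$
\item A {\tt tail} has $d\ge1$,
$$\om=\frac{dw_0}{2\pi\I\,P(w_0)}\,\Omega,\qquad\hbox{and}\qquad\la(u)=\ell(u).$$
\end{itemize}
The form $\om$ is integrated over the circles $|w_j|=r_j$, with $|x|\le1$ and $|\hb|<1/2$
in the case of a leg.
The symbol $\sum\!\oint$ means that we integrate over all chains present
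and sum over their lengths.

For $m$ chains numbered $1,\ldots,m$, define
\begin{equation}\label{det_e}
K_{ij}=\la_i\big(\De(\,\cdot\,,y_j)\big),\qquad
M_m=\det\bigg(\delta_{ij}\sum_{k=1}^mK_{kj}-K_{ij}\bigg)_{i,j=2,\ldots,m},\qquad M_1=1.
\end{equation}
The determinant $M_m$ is a polynomial in the variables of the chains. Let
\begin{align}
\label{mu_e}
\mu(x)&=\sum_{k=1}^{\infty}\frac{(-1)^k}{(k-1)!}\sum\oint\De(x,y_1)\,M_k\,\om_1\ldots\om_k,\\
\label{C_e}
\cC^{(N)}&=\sum_{k=0}^{\infty}\frac{(-1)^k}{k!}\sum\oint E(y_1)\,M_{N+k}\,\om_1\ldots\om_{N+k}.
\end{align}
In~\eqref{mu_e}, all chains are tails.
In~\eqref{C_e}, the $s$th chain is a leg at $(x_s,\hb_s)$ for $s\le N$,
and the other $k$ chains are tails.
Each power of $q$ receives finitely many contributions.

\begin{thm}\label{main_thm}
Let $n\ge2$, $N\ge1$, and $\ba$ be arbitrary.
The coefficients of the powers of $q$ in \eqref{mu_e} and~\eqref{C_e} are polynomials in
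$\al$, $x$, $x_s$, and $\hb_s^{\pm1}$ over~$\Q$.
After expansion at $\hb_s,\hb=\infty$,
\begin{align}
\label{main_e1}
\bigg(\frac1{\hb_1}+\ldots+\frac1{\hb_N}\bigg)\cZ^{(N)}
&=\frac{1}{\hb_2\ldots\hb_N}\,\fY_1\ldots\fY_N\,\cC^{(N)},\\
\label{main_e2}
\cS(\phi)&=\fY\bigg(\sum\oint e^{\la(\mu)}\phi(y)\,\om\bigg)
\end{align}
in equivariant cohomology, where the chain in~\eqref{main_e2} is a leg at $(x,\hb)$.
Furthermore, the powers of each $\hb_s$ occurring in
$\cC^{(N)}\prod_se^{-\mu(x_s)/\hb_s}$ are bounded below in terms of $N$ alone.
\end{thm}

{\it Remark 1:} Give $x$, $\hb$, $\al_i$ degree~$1$ and $q$ degree $n-|\ba|$.
Then $\mu$ and $\cC^{(N)}$ are homogeneous of degrees $1$ and $l+(N-1)(n-2)$.
If $|\ba|\le n$, it follows that $\mu=\mu_0+\mu_1x$ and that
$\cC^{(N)}\prod_se^{-\mu(x_s)/\hb_s}$ involves finitely many monomials in $x_s$ and $\hb_s^{\pm1}$.
Since
$$\fY\big(e^{\mu/\hb}x^p\big)=e^{\mu/\hb}\bigg\{x+\hb Q\frac{d}{dQ}\bigg\}^p
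\sum_{d=0}^{\infty}Q^dI_d(x,\hb)\bigg|_{Q=qe^{\mu_1}},$$
the right-hand side of~\eqref{main_e1} is then a finite sum of products of derivatives
of one hypergeometric series, as in \cite{Z0}, \cite{PZ}, and~\cite{Z2}.
Likewise, \eqref{main_e2} with $\ba=(n)$ writes $\cZ_p$ as a combination of such derivatives,
with explicit coefficients in place of the recursive ones of~\cite{Z0}.

{\it Remark 2:} The series $\mu$ is the inverted mirror map.
For the quintic threefold and $\al=0$, \eqref{mu_e} gives
$\mu=-(770q+(717825-770^2)q^2+\ldots)x$.
Thus $Q=q-770q^2+171525q^3+\ldots$, as expected.

We next turn to general integrands.
Let $\kappa_{b,c}=\pi_*(\psi_{N+1}^b\ev_{N+1}^*x^c)$.
A {\tt tautological expression} is a linear combination of pushforwards from boundary strata
of monomials in the classes $\psi_s$, $\ev_s^*x$, and~$\kappa_{b,c}$;
the whole moduli space counts as a stratum.
Such an expression defines an equivariant class on $\M_{0,N}(\bP^{n-1},d)$ for every~$n$,
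compatibly with restriction to coordinate subspaces.
Products of these classes, their pullbacks by forgetful maps, and the chern classes
of~$\V$ are given by tautological expressions independent of~$n$, by the excess intersection
and Grothendieck-Riemann-Roch formulas.
By~\cite{Op}, tautological classes span $H^*(\M_{0,N}(\bP^{n-1},d);\Q)$.

Let $\Ga$ be a tree on the vertex set $\{0,\ldots,d\}$, with the marked points $1,\ldots,N$
attached to vertices $\eta(1),\ldots,\eta(N)$.
Let a torus act on $\bP^d$ with weights $w_0,\ldots,w_d$.
Then $\Ga$ determines a fixed locus $F_{\Ga}\subset\M_{0,N}(\bP^d,d)$,
on which the vertex $v$ is sent to the $v$th fixed point and every edge has degree one. Put
\begin{equation}\label{Wdfn_e}
W_{\Ga}(\ga)=\prod_{v=0}^d\prod_{v'\neq v}(w_v-w_{v'})\cdot
\int_{F_{\Ga}}\frac{\ga}{\E(\mathcal NF_{\Ga})}\,.
\end{equation}
For example, if $\ga=\E(\V)\prod_s\ev_s^*\phi_s/(\hb_s-\psi_s)$, then by~\cite{Ko}
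\begin{equation}\label{Wex_e}
W_{\Ga}(\ga)=\prod_{s=1}^N\phi_s(w_{\eta(s)})\prod_{v=0}^dE(w_v)U_v
\prod_{\textnormal{edges}~vv'}\,\prod_{k=1}^l\prod_{r=1}^{a_k-1}\big((a_k-r)w_v+rw_{v'}\big).
\end{equation}
Here $U_v=(\theta_1\ldots\theta_m)^{-1}(\theta_1^{-1}+\ldots+\theta_m^{-1})^{m-3}$,
where $\theta_1,\ldots,\theta_m$ are the differences $w_v-w_{v'}$ for the neighbors $v'$ of~$v$
and the variables $\hb_s$ with $\eta(s)=v$.

\begin{thm}\label{tree_thm}
If $N\ge1$ and $\ga$ is a tautological expression, then
\begin{equation}\label{tree_e}
\int_{\M_{0,N}(\bP^{n-1},d)}\ga=\frac1{d!}\sum_{\Ga:\,\eta(1)=0}\,
\oint W_{\Ga}(\ga)\prod_{v=0}^d\frac{dw_v}{2\pi\I\,P(w_v)}\,,
\end{equation}
where $|w_v|=r_j$ if $v$ is at distance $j$ from the vertex~$0$.
If $N=0$ and $d\ge1$, the same formula holds with the sum taken over the trees with
$\deg(0)\neq2$, each weighted by $1-\deg(0)/2$.
\end{thm}

Unlike Kontsevich's formula, \eqref{tree_e} has no edges of higher degree and no sum over
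the fixed points of $\bP^{n-1}$, and it can be evaluated term by term at $\al=0$.
For example, the number of rational plane curves of degree $d$ through $3d-1$ general points is
$$\frac1{d!}\sum_{\Ga}\bigg(1-\frac{\deg(0)}2\bigg)
\oint\bigg(\sum_{v=0}^d\deg(v)\,w_v\bigg)^{3d-1}\prod_{v=0}^d\frac{U_v\,dw_v}{2\pi\I\,w_v^3}\,.$$
For $d=3$, the paths contribute $3792$ and the stars $-3780$, for a total of~$12$.
For the quintic threefold and $d=2$, only paths occur, and they give $4876875/8$.
For two-point primary invariants of hypersurfaces with $d\le3$, Kontsevich's sum was
converted into residues in~\cite{J1}, with the multiple-cover graphs retained.

Finally, let $Y$ be a smooth projective variety such that $H^2(Y;\Q)$ has a basis
$x$ of divisor classes.
Suppose the Poincar\'e pairing is nondegenerate on the subring $H$ generated by~$x$.
Fix monomials forming a basis of~$H$, and let $\De(x,y)$ be the inverse of the pairing
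written in this basis.
We identify a curve class $\be$ with the vector $\langle x,\be\rangle$.
An {\tt $I$-function} for $Y$ is a collection $I_{\be}\in\Q[x,\hb^{\pm1}]$, with $I_0=1$,
such that $\hb\sum_{\be}q^{\be}I_{\be}$ is a value of the descendant $J$-function of~$Y$
(the analogue of~\eqref{Jdfn_e} below).
Given one, put $E=1$ and define $\fY$ by~\eqref{Ydfn_e} with $d$ replaced by~$\be$.

A leg is now a sequence $\be_1,\ldots,\be_m$ of nonzero curve classes, with $m\ge0$.
We put $w_0=x$, $w_j=w_{j-1}+\be_jz_j$, $y=w_m$, $z_0=\hb$, and
\begin{equation}\label{genleg_e}
\la(u)=\frac{u(x)}{\hb}+\sum_{j=1}^m\frac{u(w_j)-u(w_{j-1})}{z_j},\qquad
\om=\prod_{j=1}^m\frac{q^{\be_j}I_{\be_j}(w_{j-1},z_j)\,dz_j}{2\pi\I\,(z_{j-1}-z_j)}\,,
\end{equation}
and integrate over $|z_j|=j$.
A tail is now a leg with its own variables $(x,\hb)$.
After integrating over it, we apply~$\fY$, omit the term in which both the leg and the summand
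of~$\fY$ have degree zero, take the coefficient of~$\hb^{-1}$, and integrate over~$Y$.

\begin{thm}\label{target_thm}
With these conventions, \eqref{C_e} and~\eqref{main_e1} compute the orthogonal projection
to~$H^{\otimes N}$ of the genus-zero $N$-point descendant series of~$Y$.
\end{thm}

By \cite{Ir}, \cite{Br}, and~\cite{CG}, hypergeometric $I$-functions exist for all projective
toric manifolds and for smooth complete intersections of ample divisors in them
of dimension at least~$3$.
Theorem~\ref{target_thm} applies to these with no condition on the first chern class.

\subsection{Outline of the Proof}

From now on, a {\tt series} is a formal power series in $q$ and in finitely many
auxiliary variables $\ep,\ep_s$ of square zero.
These variables generate an ideal~$\fm$.
A series is called polynomial, rational, or regular if each of its coefficients is.
Let $\Q_{\al}=\Q(\al_1,\ldots,\al_n)$ and $H_{\al}=\Q_{\al}[x]/P(x)$.
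The class $E$ is invertible in~$H_{\al}$.
If $g$ is rational in~$\hb$, we denote its polynomial part by~$[g]_+$,
put $[g]_-=g-[g]_+$, and write $\{g\}_b$ for the coefficient of $\hb^{-b}$ in
its expansion at infinity.

For a series $t=\sum_bt_b\psi^b\equiv0\pmod\fm$ with coefficients in $H_{\al}[\psi]$, let
\begin{equation}\label{Jdfn_e}
J(t)=E(x)\big(\hb+t(x,-\hb)\big)+\sum_{d,m}\frac{q^d}{m!}\,\ev_{1*}
\bigg(\frac{\E(\V)}{\hb-\psi_1}\prod_{s=2}^{m+1}t(\ev_s^*x,\psi_s)\bigg),
\end{equation}
where the sum is over the pairs with $d\ge1$ or $m\ge2$.
Define the linear operator $\cS_t$ by
$$J(t+\ep\phi/E)=J(t)+\ep\,\cS_t(\phi).$$
Since $\E(\V)=\E(\V'')\ev_2^*E$, the operator $\cS_0$ is~\eqref{Sdfn_e}.

\begin{dfn}\label{adm_dfn}
For $i\neq j$ and $d\ge1$, let $\chi_{ij}^d=(\al_j-\al_i)/d$ and let $C_i^j(d)$
be the residue of $I_d(\al_i,\hb)$ at $\hb=\chi_{ij}^d$.
A series $f(x,\hb)$ is {\tt admissible} if its restrictions $f_i=f(\al_i,\hb)$
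are rational in~$\hb$ and satisfy the following conditions.
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item\label{rec_it} The poles of $f_i$ other than $0$ and $\infty$ are simple
and lie among the points $\chi_{ij}^d$. The residue at $\chi_{ij}^d$ is
$q^dC_i^j(d)f_j(\chi_{ij}^d)$.
\item\label{reg_it} $f_i\equiv\hb E(\al_i)\pmod\fm$, and
$\hb\log\big(f_i/(\hb E(\al_i))\big)$ is regular at $\hb=0$.
\end{enumerate}
\end{dfn}

\begin{lmm}\label{rigid_lmm}
The restrictions $f_i$ of an admissible series are determined by $[f_1]_+,\ldots,[f_n]_+$.
\end{lmm}

\begin{lmm}\label{HG_lmm}
Let $h\equiv\hb E\pmod\fm$ be a series with coefficients in $\Q_{\al}[x,\hb^{\pm1}]$.
If $\hb\log(h/(\hb E))$ contains no negative powers of~$\hb$, then $\fY h$ is admissible.
\end{lmm}

\begin{lmm}\label{GW_lmm}
The series $J(t)$ is admissible.
\end{lmm}

By Lemmas~\ref{rigid_lmm} and~\ref{GW_lmm}, every admissible series $f$ satisfies
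\begin{equation}\label{cone_e}
[f]_+=E(x)\big(\hb+t(x,-\hb)\big)\quad\Longrightarrow\quad f=J(t)
\qquad\hbox{modulo}~P(x).
\end{equation}
These three lemmas are known in substance.
Condition~\ref{rec_it} is Givental's recursion~\cite{Gi1}, in the normalization of~\cite{Z0}.
Condition~\ref{reg_it} is a form of the regularizability of~\cite{Z1}.
Together they give Brown's characterization of the cone~\cite{Br}; see also~\cite{Mi}.
Lemma~\ref{HG_lmm} is a version of the big $I$-function theorems of \cite{Ir}, \cite{CK},
and~\cite{Gi3}.
We prove the lemmas in the form needed here in
Subsections~\ref{rigid_subs}, \ref{HG_subs}, and~\ref{GW_subs}.

The problem is thus to find $h$ such that $\fY h$ has a prescribed polynomial part.
We do this as follows.
\begin{enumerate}[label=(M\arabic*)]
\item We keep $x$ as a free variable.
The identity $f=\fY h$ is then a first-order difference equation,
which we interpret as the jump of a Cauchy integral; see Lemma~\ref{Cauchy_lmm}.
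The concavity in~\eqref{radii_e} allows this integral to be iterated.
\item Iterating along a chain performs the Birkhoff factorization;
see Proposition~\ref{chain_prp}.
\item The mirror map is inverted by a sum over trees whose weight is a product over the edges.
This sum is the determinant~\eqref{det_e}; see Subsection~\ref{mainpf_subs}.
\item Iterating along all branches of a tree at once gives Theorem~\ref{tree_thm};
see Subsection~\ref{treepf_subs}.
\end{enumerate}
The form $\Omega$ and the functional $\ell$ come from the work of Jinzenji and
his collaborators on quasimap intersection numbers; see \cite{J2}, \cite{JS}, and~\cite{JM}.
The reduction of descendants to two-point functions used in~(M3) is due to
Dijkgraaf and Witten~\cite{DW}.

\section{Algebraic Arguments}

\subsection{Rigidity and Regularity}\label{rigid_subs}

{\it Proof of Lemma~\ref{rigid_lmm}:}
Suppose $f$ and $f'$ are admissible, $[f_i]_+=[f_i']_+$, and $f_i\equiv f_i'\pmod{\fm^k}$
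for all~$i$ and some $k\ge1$. We work modulo~$\fm^{k+1}$.
The residues in~\ref{rec_it} carry a factor of~$q$,
so $f_i-f_i'$ has poles only at $0$ and~$\infty$.
By~\ref{reg_it},
$$f_i-f_i'\equiv E(\al_i)\,\hb\log(f_i/f_i')$$
is regular at~$0$. It is thus a polynomial, and so it vanishes.\hfill$\Box$

For a power series $B(\psi)\equiv0\pmod\fm$ over a $\Q$-algebra, let
\begin{equation}\label{Hdfn_e}
\cH[B](\hb)=\hb+B(-\hb)+\sum_{m=2}^{\infty}\frac1{m!}\int_{\cM_{0,m+1}}
\frac{B(\psi_2)\ldots B(\psi_{m+1})}{\hb-\psi_1}\,.
\end{equation}
The next lemma is the standard description of the cone of a point; see~\cite{Gi2}.

\begin{lmm}\label{pt_lmm}
The series $\hb\log(\cH[B]/\hb)$ contains no negative powers of~$\hb$.
\end{lmm}

{\it Proof:}
Define $B_c$ by letting $\hb+B_c(-\hb)$ be the part of $e^{-c/\hb}(\hb+B(-\hb))$
with nonnegative powers of~$\hb$. Then
$$\partial_cB_c(\psi)=-1+\big(B_c(\psi)-B_c(0)\big)/\psi.$$
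By the string equation, $\partial_c\cH[B_c]=-\cH[B_c]/\hb$,
and so $\cH[B]=e^{c/\hb}\cH[B_c]$.
Since $B_c(0)$ equals $B(0)-c$ up to terms of order at least two in $c$ and~$B$,
there exists $c\in\fm$ with $B_c(0)=0$.
For this~$c$, the integrals in $\cH[B_c]$ vanish for dimensional reasons. Thus
$\cH[B]=\hb e^{c/\hb}(1+B_c(-\hb)/\hb)$, and the last factor is regular.\hfill$\Box$

\subsection{Proof of Lemma~\ref{HG_lmm}}\label{HG_subs}

Let $f=\fY h$. The finite nonzero poles of $I_{d'}(\al_i,\hb)$ are simple and
lie at the points $\chi_{ij}^d$ with $d\le d'$. Since
$$I_{d+d''}(x,\hb)=I_d(x,\hb)\,I_{d''}(x+d\hb,\hb)\qquad\hbox{and}\qquad
\al_i+d\chi_{ij}^d=\al_j,$$
the residue of $f_i$ at $\chi_{ij}^d$ is $q^dC_i^j(d)f_j(\chi_{ij}^d)$.
This proves~\ref{rec_it}.

For~\ref{reg_it}, write
$$\frac{A(\al_i+w-\hb,\al_i+w)}{\prod_{k\neq i}(\al_i-\al_k+w)}=\rho\,e^{b(w,\hb)},$$
with $\rho\in\Q_{\al}^*$ and a power series $b$ without constant term. Then
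$$I_d(\al_i,\hb)=\frac{\rho^d}{d!\,\hb^d}\exp\sum_{r=1}^db(r\hb,\hb).$$
For each $k\ge0$, the sum $\hb\sum_{r=1}^d(r\hb)^k$ is a homogeneous polynomial of degree $k+1$
in $d\hb$ and~$\hb$.
The exponent above is thus $\Theta_1(d\hb,\hb)/\hb$ for a power series
$\Theta_1\in(w,\hb)^2$ independent of~$d$. By the assumption on~$h$,
$$\Theta(w,\hb)=\Theta_1(w,\hb)+\hb\log\frac{h(\al_i+w,\hb)}{\hb E(\al_i)}$$
is a power series in $w$ and $\hb$, which lies in $(w,\hb)^2$ modulo~$\fm$.
With new variables $\sigma$ and $\zeta$, put
$$F(\sigma,\zeta)=\sum_{d=0}^{\infty}\frac{\zeta^d}{d!\,\hb^d}\,
e^{\sigma\Theta(d\hb,\hb)/\hb},\qquad \Phi=\hb\log F.$$
The Laurent expansion of $f_i/(\hb E(\al_i))$ at $\hb=0$ is $F(1,\rho q)$.
The coefficient in $\Phi$ of each monomial in $\zeta$ and the generators of $\fm$
is a Laurent series in $\hb$ over $\Q_{\al}[\sigma]$.
From $\hb\,\partial_{\sigma}F=\Theta(\hb\zeta\partial_{\zeta},\hb)F$, we obtain
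$$\partial_{\sigma}\Phi=\Theta\big(\hb\zeta\partial_{\zeta}+(\zeta\partial_{\zeta}\Phi),\hb\big)\,1,
\qquad\Phi|_{\sigma=0}=\zeta.$$
The right-hand side converges, since each factor of the operator raises the order in
$\hb$ or in~$\zeta$.
By induction on the power of~$\sigma$, $\Phi$ contains no negative powers of~$\hb$.
Setting $\sigma=1$ and $\zeta=\rho q$ gives~\ref{reg_it}.\hfill$\Box$

\subsection{Integrals along Chains}

Let $\cR$ be the ring obtained from $\Q[\al,x,\hb^{\pm1}]$ by inverting
$P(x+r\hb)$ for all integers $r\ge1$.
Its elements expand at $\hb=\infty$ with coefficients in $\Q[\al,x]$.
The operator
$$Dg(x,\hb)=\frac{A(x,x+\hb)}{P(x+\hb)}\,g(x+\hb,\hb)$$
preserves~$\cR$ and satisfies $D^dg=I_d\,g(x+d\hb,\hb)$. Thus
\begin{equation}\label{YD_e}
\fY=(1-qD)^{-1}.
\end{equation}

\begin{lmm}\label{Cauchy_lmm}
If $g\in\cR$ and $|x|,|\al_1|,\ldots,|\al_n|<r$, then
$$\oint_{|w|=r}\frac{A(x,w)\,g(w,w-x)}{\hb+x-w}\,\frac{dw}{2\pi\I\,P(w)}=
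\begin{cases}[Dg]_-(x,\hb),&\hbox{if}~|x+\hb|>r;\\
-[Dg]_+(x,\hb),&\hbox{if}~|x+\hb|<r.\end{cases}$$
\end{lmm}

{\it Proof:}
With $z=w-x$, the integrand is $Dg(x,z)\,dz/(2\pi\I(\hb-z))$.
The finite poles of $Dg(x,z)$ lie at $w=x$ and at $w=x+(\al_i-x)/k$ with $k\ge1$.
These are convex combinations of $x$ and~$\al_i$, and so lie inside the circle.
Their residues add up to $[Dg]_-(x,\hb)$.
If $|x+\hb|<r$, the pole $z=\hb$ adds $-Dg(x,\hb)$.\hfill$\Box$

For a polynomial $\phi$ and a polynomial series $u(x)\equiv0\pmod\fm$, let
$$R_u(\phi)=\sum\oint e^{\ell(u)}\phi(y)\,\om,$$
where the chain is a leg at $(x,\hb)$.
Scalars from $\Q_{\al}$ are taken outside of all integrals.

\begin{prp}\label{chain_prp}
The series $R_u(\phi)$ is polynomial in $\al$, $x$, $\hb$, and the coefficients of $u$ and~$\phi$,
over~$\Q$. Furthermore,
\begin{gather}
\label{chain_e1}
\fY\big(e^{u/\hb}R_u(\phi)\big)=\phi+O(\hb^{-1}),\\
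\label{chain_e2}
\int_{\bP^{n-1}}\big\{\fY\big(e^{u/\hb}R_u(\phi)\big)\big\}_1
=\int_{\bP^{n-1}}u\phi+\sum\oint_{\textnormal{tail}}e^{\la(u)}\phi(y)\,\om.
\end{gather}
\end{prp}

{\it Proof:}
Let
$$D_ug=D\big(e^{(u(x)-u(x-\hb))/\hb}g\big)=e^{-u/\hb}D\big(e^{u/\hb}g\big).$$
Define $G_0=\phi$, $G_{k+1}=q[D_uG_k]_-$, and $G=\sum_kG_k$.
In the integral over a leg of length $d\ge1$, we integrate $w_d,w_{d-1},\ldots$ in turn.
For $j\ge1$, the factor $2w_j-w_{j-1}-w_{j+1}$ is the denominator in Lemma~\ref{Cauchy_lmm} for
$$(x,\hb,w)=(w_j,\,w_j-w_{j-1},\,w_{j+1}).$$
By~\eqref{radii_e}, $|2w_j-w_{j-1}|>r_{j+1}$, so the first case of the lemma applies.
By induction, integration over $w_d,\ldots,w_{j+1}$ produces $G_{d-j}(w_j,w_j-w_{j-1})$.
The last integration, over~$w_1$, gives $-q[D_uG_{d-1}]_+$ for small~$\hb$ and
$G_d$ for large~$\hb$. Thus
$$R_u(\phi)=\phi-q[D_uG]_+,\qquad G=\phi+q[D_uG]_-.$$
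The first identity gives the polynomiality.
The two together give $(1-qD_u)G=R_u(\phi)$. By~\eqref{YD_e},
$$\fY\big(e^{u/\hb}R_u(\phi)\big)=e^{u/\hb}G,$$
which implies~\eqref{chain_e1}.
The coefficient $\{G_d\}_1$ is the integral over the leg with $\om$ replaced by~$\Omega$.
Since integration over $\bP^{n-1}$ is $\oint_{|x|=r_0}dx/(2\pi\I P(x))$,
we obtain~\eqref{chain_e2}.\hfill$\Box$

\subsection{Proof of Theorem~\ref{main_thm}}\label{mainpf_subs}

{\it Polynomiality.}
Expand the determinants, and expand each $\De(\,\cdot\,,y_j)$ into monomials.
The integrals in \eqref{mu_e} and~\eqref{C_e} become sums of products of one-chain integrals
$$\oint\phi(y)\la(u_1)\ldots\la(u_m)\,\om.$$
Apply Proposition~\ref{chain_prp} with $u=\sum\ep_iu_i$ and take the coefficient of
$\ep_1\ldots\ep_m$.
This shows that these integrals are polynomial in $\al$, $x$, and $\hb^{\pm1}$,
for tails by way of~\eqref{chain_e2}.
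By~\eqref{chain_e1}, it also shows that $\fY_1\ldots\fY_N\cC^{(N)}$ contains
no positive powers of any~$\hb_s$.

{\it The operators $\cS_t$.}
Suppose $g=E+O(\hb^{-1})$ and $g'=\phi+O(\hb^{-1})$ do not involve~$\ep$.
By~\eqref{cone_e},
\begin{equation}\label{crit_e}
\hb g+\ep g'~\hbox{is admissible}\quad\Longrightarrow\quad
g'=\cS_{\tau}(\phi),\quad\hbox{where}~~\tau=\{g\}_1/E.
\end{equation}
We apply this twice.

First, $J(t)+\ep\cS_t(\phi)$ is admissible for every $\phi$ by Lemma~\ref{GW_lmm}.
Thus $\cS_t(\phi)$ satisfies~\ref{rec_it}, and $\hb\cS_t(\phi)/J(t)$ is regular at $\hb=0$
at each fixed point.
For $\phi=E$, this ratio is $1$ modulo~$\fm$.
The series $f=\hb\cS_t(E)+\ep\cS_t(\phi)$ satisfies~\ref{rec_it}, because multiplication
by~$\hb$ preserves this condition. It satisfies~\ref{reg_it}, because
$$\hb\log\frac{f}{\hb E}=\hb\log\frac{J(t)}{\hb E}+\hb\log\frac{\hb\cS_t(E)}{J(t)}
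+\ep\,\frac{\cS_t(\phi)}{\cS_t(E)}\,.$$
By~\eqref{crit_e}, $\cS_t=\cS_{\tau_t}$ for a series $\tau_t\equiv0\pmod\fm$
with coefficients in~$H_{\al}$. This is the relation of~\cite{DW}.
For every~$t$, the string equation gives
$$\int_{\bP^{n-1}}\{\cS_t(\phi)\}_1=\sum_{b\ge0}\int_{\bP^{n-1}}t_b\,\{\cS_t(\phi)\}_b.$$
Applying this to an input $\tau$ independent of~$\psi$, and then to~$t$, we obtain
\begin{equation}\label{string_e}
\int_{\bP^{n-1}}\tau\phi=\int_{\bP^{n-1}}\{\cS_{\tau}(\phi)\}_1,\qquad
\int_{\bP^{n-1}}\tau_t\phi=\sum_{b\ge0}\int_{\bP^{n-1}}t_b\,\{\cS_{\tau_t}(\phi)\}_b.
\end{equation}

Second, let $h=e^{u/\hb}(\hb R_u(E)+\ep R_u(\phi))$. Then
$$\hb\log\frac{h}{\hb E}=u+\hb\log\frac{R_u(E)}{E}+\ep\,\frac{R_u(\phi)}{R_u(E)}$$
contains no negative powers of~$\hb$.
By Lemma~\ref{HG_lmm}, \eqref{chain_e1}, and~\eqref{crit_e},
\begin{equation}\label{Su_e}
\cS_{\tau(u)}(\phi)=\fY\sum\oint_{\textnormal{leg}}e^{\la(u)}\phi(y)\,\om
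\end{equation}
for some $\tau(u)$ independent of~$\phi$.
We identify $H_{\al}$ with the polynomials of degree less than~$n$ and
take $u$ to have coefficients in this space.
Integration over $\bP^{n-1}$ against $\De(x,\cdot\,)$ evaluates such a polynomial at~$x$.
By~\eqref{chain_e2} and the first identity in~\eqref{string_e},
\begin{equation}\label{tau_e}
\tau(u)(x)=u(x)+\sum\oint_{\textnormal{tail}}e^{\la(u)}\De(x,y)\,\om.
\end{equation}
The last term is divisible by~$q$. Thus $u\mapsto\tau(u)$ is a bijection
of the set of series that have coefficients in $H_{\al}$ and vanish modulo~$\fm$.

{\it Inversion.}
Let $t=\sum_{s=2}^N\ep_s\phi_s\psi^{b_s}$ and choose $u$ with $\tau(u)=\tau_t$.
Let $L_s(g)=\int_{\bP^{n-1}}\phi_s\{g\}_{b_s}$, acting in the variables $(x_s,\hb_s)$.
By \eqref{Su_e}, \eqref{tau_e}, and the second identity in~\eqref{string_e},
\begin{equation}\label{fix_e}
u(x)=\fE\big(e^{\la(u)}\De(x,y)\big),\qquad
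\fE(\,\cdot\,)=\sum_{s=2}^N\ep_sL_s\fY_s\sum\oint_{\textnormal{leg at}~(x_s,\hb_s)}\!\!(\,\cdot\,)\,\om
-\sum\oint_{\textnormal{tail}}(\,\cdot\,)\,\om.
\end{equation}
The operator $\fE$ is linear and vanishes modulo~$\fm$.
Write $\fE_j$ for $\fE$ acting on a chain numbered~$j$.
Applying $\la_i$ to~\eqref{fix_e} gives $\la_i(u)=\fE_j(K_{ij}e^{\la_j(u)})$.
We substitute this identity into itself repeatedly.
By the exponential formula for rooted trees \cite[Section~5.3]{St},
$$e^{\la_1(u)}=\sum_{m=1}^{\infty}\frac{1}{(m-1)!}\,\fE_2\ldots\fE_m
\sum_{\textnormal{trees}}\prod_{j=2}^mK_{p(j)j}.$$
The inner sum is over the trees on $\{1,\ldots,m\}$,
and $p(j)$ is the neighbor of $j$ in the direction of~$1$.
By the matrix-tree theorem for directed graphs \cite[Section~5.6]{St}, this sum is~$M_m$. Thus
\begin{equation}\label{exp_e}
e^{\la_1(u)}=\sum_{m=1}^{\infty}\frac{1}{(m-1)!}\,\fE_2\ldots\fE_m\,M_m.
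\end{equation}

If $t=0$, only tails occur.
Substituting \eqref{exp_e} into~\eqref{fix_e} then shows that the solution of $\tau(u)=0$
is the series $\mu$ in~\eqref{mu_e}.
Thus \eqref{main_e2} follows from~\eqref{Su_e}.

In general, we substitute \eqref{exp_e} into~\eqref{Su_e} with $\phi=E$
and take the coefficient of $\ep_2\ldots\ep_N$.
If $m=N+k$, there are $(m-1)!/k!$ ways of placing the legs $2,\ldots,N$ among the chains
$2,\ldots,m$. This coefficient of $\cS_t(E)$ is therefore
$$L_2\ldots L_N\,\fY_1\ldots\fY_N\,\cC^{(N)}.$$
On the other hand, the same coefficient is by definition a pushforward from the moduli spaces
with $N+1$ marked points, one of which carries no constraint.
By the string equation and our conventions in degree zero, it equals
$$L_2\ldots L_N\Big(\hb_2\ldots\hb_N\big(\hb_1^{-1}+\ldots+\hb_N^{-1}\big)\cZ^{(N)}\Big).$$
Neither argument of $L_2\ldots L_N$ contains positive powers of $\hb_2,\ldots,\hb_N$.
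Since $\phi_s$ and $b_s\ge0$ are arbitrary, we obtain~\eqref{main_e1}.

{\it The powers of $\hb_s$.}
Let $\tilde u$ solve~\eqref{fix_e} with the operators $L_s\fY_s$ omitted, i.e.
$$\tau(\tilde u)(x)=\sum_{s=2}^N\ep_s\,e^{\tilde u(x_s)/\hb_s}
R_{\tilde u}\big(\De(x,\cdot\,)\big)(x_s,\hb_s),$$
with $\tau$ given by~\eqref{tau_e}.
By the argument for~\eqref{exp_e}, $\cC^{(N)}$ is the coefficient of $\ep_2\ldots\ep_N$ in
$e^{\tilde u(x_1)/\hb_1}R_{\tilde u}(E)(x_1,\hb_1)$.
Put $\tilde u=\mu+u'$ and $\ep_s'=\ep_se^{\mu(x_s)/\hb_s}$.
The derivative of $\tau$ at $\mu$ is invertible over $\Q[\al][[q]]$.
Thus $u'$ is obtained, as a polynomial in $\ep_2',\ldots,\ep_N'$, after $N-1$ iterations.
Negative powers of $\hb_s$ enter only through $e^{u'(x_s)/\hb_s}$,
and $u'(x_s)^N=0$.
This gives the last statement of the theorem.\hfill$\Box$

\subsection{Proof of Theorem~\ref{target_thm}}

We define $J$ and $\cS_t$ for $Y$ as before, using virtual classes and $E=1$.
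We need the following known facts.
\begin{enumerate}[label=(\roman*)]
\item\label{Gi_it} If $\Phi(x,\hb)\equiv0\pmod\fm$ is a polynomial series,
then $\fY(\hb e^{\Phi/\hb})$ is a value of~$J$; see \cite[Theorem~1]{Gi3}, with $z=-\hb$.
\item\label{DW_it} For each~$t$, $\cS_t=\cS_{\tau_t}$ for some $\tau_t$ independent of~$\psi$;
the identities \eqref{string_e} then hold on~$Y$ by the string equation.
The operator $\cS_{\tau}$ is inverse to the adjoint of $\cS_{\tau}|_{\hb\to-\hb}$.
See \cite{DW} and~\cite{Gi2}.
\end{enumerate}

Define $R_u(\phi)$ by $e^{u/\hb}R_u(\phi)=\sum\!\oint e^{\la(u)}\phi(y)\om$,
with legs as in~\eqref{genleg_e}.
For a Laurent polynomial~$g$, the integral of $g(z)dz/(2\pi\I(\hb-z))$ over a circle
$|z|>|\hb|$ is $-[g]_+(\hb)$.
Separating the first step of each leg, we find that $R_u(\phi)$ is polynomial and that
$$R_u(\phi)=\phi-\Big[e^{-u/\hb}(\fY-1)\big(e^{u/\hb}R_u(\phi)\big)\Big]_+.$$
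Thus \eqref{chain_e1} holds, and \eqref{chain_e2} is the definition of the integral over a tail.
By~\ref{Gi_it} with
$$\Phi=u+\hb\log R_u(1)+\ep R_u(\phi)/R_u(1),$$
\eqref{Su_e} holds for all $\phi\in H$.
As before, \eqref{tau_e} follows for $u$ in the span of the chosen monomials.

In particular, if $\tau$ has coefficients in~$H$, then $\cS_{\tau}$ preserves~$H$.
By~\ref{DW_it}, it also preserves~$H^{\perp}$.
Let $t$ have coefficients in~$H[\psi]$.
The second identity in~\eqref{string_e} determines $\tau_t$ uniquely, order by order in~$\fm$.
Its cases $\phi\in H$ have a solution with coefficients in~$H$,
and for this solution both sides vanish if $\phi\in H^{\perp}$.
Thus $\tau_t$ has coefficients in~$H$.
The inversion step of Subsection~\ref{mainpf_subs} uses only $\cS_t=\cS_{\tau_t}$,
\eqref{chain_e1}, \eqref{string_e}--\eqref{tau_e}, and the string equation.
It therefore gives~\eqref{main_e1} for~$Y$.\hfill$\Box$

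\section{Localization Arguments}

\subsection{Fixed Loci}\label{loci_subs}

We recall Kontsevich's formula; see \cite{Ko} or \cite[Chapter~27]{MS}.
A fixed locus in $\M_{0,N}(\bP^{n-1},d)$ corresponds to a tree~$\Ga$ with marked points,
a label $i(v)$ for each vertex, and a degree $d_e$ for each edge.
Adjacent vertices have different labels.
The contribution of this locus to the integral of~$\ga$ is
\begin{equation}\label{Kon_e}
\frac1{|\textnormal{Aut}\,\Ga|}\prod_e\frac1{d_e\,\nu_e}\prod_vP'(\al_{i(v)})^{\deg(v)-1}
\int_{\cM_{\Ga}}\ga\prod_vX_v.
\end{equation}
Here $\deg(v)$ is the number of edges at~$v$, and $\cM_{\Ga}$ is the product of
the moduli spaces of curves for the vertices with at least three edges and marked points in total.
If $e$ has degree $d$ and its ends are labeled $i$ and~$j$, then
$$\nu_e=\prod_{\substack{0\le r\le d,~1\le k\le n\\ (r,k)\neq(0,i),(d,j)}}
\big(\al_i-\al_k+r\chi_{ij}^d\big),$$
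and the weight of $e$ at its end labeled $i$ is $\theta_e=-\chi_{ij}^d$.
The vertex factors are
\begin{equation}\label{Xv_e}
X_v=\begin{cases}
\theta_e,&\hbox{for one edge and no marked points};\\
1,&\hbox{for one edge and one marked point, at which}~\psi=-\theta_e;\\
(\theta_e+\theta_{e'})^{-1},&\hbox{for two edges and no marked points};\\
\prod_{e\ni v}(\theta_e-\psi_e)^{-1},&\hbox{otherwise}.
\end{cases}
\end{equation}
The restriction of $\E(\V)$ is the product of $E(\al_{i(v)})$ over the vertices and of
$\prod_k\prod_{r=1}^{a_kd-1}(a_k\al_i+r\chi_{ij}^d)$ over the edges.

For an edge of degree one, $\nu_e=P'(\al_i)P'(\al_j)$.
Apply this in $\bP^d$, and put $\Pi_v=\prod_{v'\neq v}(w_v-w_{v'})$.
A tree~$\Ga$ with distinct labels and edges of degree one then contributes
\begin{equation}\label{degone_e}
\prod_{v\in\Ga}\Pi_v^{-1}\cdot\int_{\cM_{\Ga}}\ga\prod_{v\in\Ga}X_v.
\end{equation}
The last integral involves only the variables $w_v$ with $v\in\Ga$,
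and it is the function $W_{\Ga}(\ga)$ of~\eqref{Wdfn_e} in these variables.
Its poles lie along $w_v=w_{v'}$ for adjacent vertices and along $2w_v=w_{v'}+w_{v''}$ for
unmarked vertices with exactly two neighbors $v',v''$.
By~\eqref{radii_e}, they miss the contours in Theorem~\ref{tree_thm}.

\subsection{Proof of Lemma~\ref{GW_lmm}}\label{GW_subs}

Let $J_i$ be the restriction of $J(t)$ to $x=\al_i$.
Apart from its first term, it is $P'(\al_i)$ times the sum of~\eqref{Kon_e} over the trees
in which the first marked point is at a vertex labeled~$i$.
We call this vertex the root.
The class $\psi_1$ is nilpotent or equals some~$\chi_{ij}^d$ on each fixed locus.
Thus $J_i$ is rational, with poles only at $0$, $\infty$, and the points~$\chi_{ij}^d$.

Consider an edge of degree $d$ from the root to a vertex $v$ labeled~$j$.
Assign to this edge its factors in~\eqref{Kon_e} and in~$\E(\V)$,
along with one factor of $P'(\al_i)$. Their product is $C_i^j(d)/E(\al_i)$.
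The weight of this edge at $v$ is~$\chi_{ij}^d$.
By~\eqref{Xv_e}, the sum over all possibilities for $v$ and the part of the tree beyond it
is $J_j(\chi_{ij}^d)$.
The first two cases of~\eqref{Xv_e} account for the terms $\hb$ and $t(x,-\hb)$ in~\eqref{Jdfn_e}.
Summing over the edges and marked points at the root, we obtain
$$J_i=E(\al_i)\,\cH[B_i],\qquad
B_i(\psi)=t(\al_i,\psi)-\sum_{j\neq i}\sum_{d=1}^{\infty}
\frac{q^dC_i^j(d)J_j(\chi_{ij}^d)}{E(\al_i)(\chi_{ij}^d+\psi)}\,.$$
The integrals in~\eqref{Hdfn_e} are polynomial in~$\hb^{-1}$,
so the term $B_i(-\hb)$ gives~\ref{rec_it}.
Lemma~\ref{pt_lmm} gives~\ref{reg_it}.\hfill$\Box$

\subsection{Proof of Theorem~\ref{tree_thm}}\label{treepf_subs}

In this subsection $l=0$, so that $A=E=1$.
For $N\ge1$ and $j\ge0$, let
$$g_{\ga}(w_0)=\frac1{d!}\sum_{\Ga:\,\eta(1)=0}\,\oint W_{\Ga}(\ga)
\prod_{v=1}^d\frac{dw_v}{2\pi\I\,P(w_v)}\,,$$
where $|w_0|\le r_j$ and $|w_v|=r_{j+k}$ if $v$ is at distance $k\ge1$ from~$0$.
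We extend $\ga\mapsto g_{\ga}$ linearly over~$\Q[\al]$.
The case $N\ge1$ of the theorem follows by integrating the next statement over~$w_0$.

\begin{prp}\label{tree_prp}
The function $g_{\ga}(x)$ is a polynomial in $x$ and~$\al$ which is independent of~$j$
and represents $\ev_{1*}\ga$.
\end{prp}

{\it Step 1: monomials in $\psi_s$ and $\ev_s^*x$.}
Let $\ga=\prod_{s=1}^N\psi_s^{b_s}\ev_s^*x^{c_s}$ and $t=\sum_{s=2}^N\ep_sx^{c_s}\psi^{b_s}$.
By induction on the power of~$q$, the equations
\begin{equation}\label{RH_e}
f=\cH[B]+qDf,\qquad B(x,-\hb)=t(x,-\hb)-q[Df]_+(x,\hb)
\end{equation}
have a unique solution with $B$ polynomial and with the coefficients of $f$ in~$\cR$.
By~\eqref{YD_e}, $f=\fY\cH[B]$.
By Lemmas~\ref{pt_lmm} and~\ref{HG_lmm}, $f$ is admissible. Since
$$[f]_+=\hb+B(x,-\hb)+q[Df]_+=\hb+t(x,-\hb),$$
\eqref{cone_e} gives $f=J(t)$ modulo~$P(x)$.

Suppose $|x|\le r_j$ and $|x+\hb|>r_{j+1}$.
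By Lemma~\ref{Cauchy_lmm}, \eqref{RH_e} becomes
\begin{align*}
f(x,\hb)&=\hb+t(x,-\hb)+q\oint\frac{f(w,w-x)}{\hb+x-w}\frac{dw}{2\pi\I\,P(w)}
+\sum_{m=2}^{\infty}\frac1{m!}\int_{\cM_{0,m+1}}\!\!\frac{\prod_{s=2}^{m+1}B(x,\psi_s)}{\hb-\psi_1},\\
B(x,\psi)&=t(x,\psi)+q\oint\frac{f(w,w-x)}{x-w-\psi}\frac{dw}{2\pi\I\,P(w)}\,,
\end{align*}
where $|w|=r_{j+1}$ and the last integrand is expanded at $\psi=0$.
By~\eqref{radii_e}, $|w+(w-x)|>r_{j+2}$.
We may thus substitute the same identities for $f(w,w-x)$, with $j$ replaced by $j+1$.

Repeating this writes $f$ as a sum over rooted trees, each weighted by the inverse
of the order of its automorphism group.
Each edge carries a factor of~$q$.
At a vertex $v$ other than the root, $\hb$ is replaced by the weight at $v$
of the edge leading to the root.
The four terms in the formula for $f$ then give exactly the four cases of~\eqref{Xv_e}.
At the root, the last two terms give $X_0/(\hb-\psi_1)$,
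and the first two contain no negative powers of~$\hb$.
A sum over rooted trees with these weights is $1/d!$ times the sum over the trees on
$\{0,\ldots,d\}$ with root~$0$.
Thus $g_{\ga}(x)$ is the coefficient of $q^d\ep_2\ldots\ep_N$ in $x^{c_1}\{f\}_{b_1+1}$.
This is a polynomial independent of~$j$. It represents $\ev_{1*}\ga$, since $f=J(t)$ modulo~$P(x)$.

{\it Step 2: $\kappa$-classes.}
For an equivariant map of smooth proper Deligne-Mumford stacks, the contribution of
a fixed locus to the integral of a pushforward is the sum of the contributions
of the fixed loci above it.
For the map $\pi$ forgetting the marked point $N+1$, the loci above $F_{\Ga}$ are obtained by
attaching this point to a vertex of~$\Ga$.
They all have the same contour as~$\Ga$. Thus $g_{\pi_*\ga}=g_{\ga}$,
and the proposition for $\ga$ implies it for~$\pi_*\ga$.

Let $\ga$ be a monomial in $\psi$-classes, evaluation classes, and $k$ $\kappa$-classes,
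and let $\tilde\ga$ be the same monomial on the space with $N+1$ marked points.
For $b\ge1$,
$$\psi_s^b=\pi^*\psi_s^b+D_s\,\pi^*\psi_s^{b-1},\qquad
\kappa_{b,c}=\pi^*\kappa_{b,c}+\psi_{N+1}^{b-1}\ev_{N+1}^*x^c,\qquad
\kappa_{0,c}=\pi^*\kappa_{0,c},$$
where $D_s$ is the class of the $s$th section.
Thus $\pi_*(\tilde\ga\,\psi_{N+1}^b\ev_{N+1}^*x^c)-\ga\kappa_{b,c}$, for any $b\ge0$,
is a combination of monomials with at most $k$ $\kappa$-classes,
and this combination is the same for all~$n$.
By induction on~$k$, the proposition holds for all monomials.

{\it Step 3: boundary strata.}
We use induction on the number of nodes.
A class pushed forward from a stratum with a node is a combination of classes
$\ga=\xi_*(\ga'\times\ga'')$, where
$$\xi\colon\M_{0,N'+1}(\bP^{n-1},d')\times_{\bP^{n-1}}\M_{0,N''+1}(\bP^{n-1},d'')
\longrightarrow\M_{0,N}(\bP^{n-1},d)$$
is a gluing map and $\ga',\ga''$ have fewer nodes.
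We can assume that the marked point~$1$ is on the first factor.
We call the glued point $\bullet$ on the first factor and number it~$1$ on the second.

For the target $\bP^d$, the fixed loci of the domain of $\xi$ above $F_{\Ga}$ correspond to
the decompositions of $\Ga$ into marked subtrees $\Ga'$ and~$\Ga''$, with $d'$ and $d''$ edges,
that share only the vertex $v$ carrying the glued points.
The normal bundle of such a locus is the sum of the two normal bundles minus
the tangent space of $\bP^d$ at the $v$th fixed point, whose euler class is~$\Pi_v$.
By~\eqref{degone_e},
$$W_{\Ga}(\ga)=\sum_{(\Ga',\Ga'')}W_{\Ga'}(\ga')\,W_{\Ga''}(\ga'').$$
We now sum over~$\Ga$.
There are $\binom{d}{d''}$ choices for the set of vertices of $\Ga''$ other than~$v$,
which turns $1/d!$ into $1/(d'!\,d''!)$.
If $v$ is at distance $k$ from~$0$, the circles for these vertices are those defining
$g_{\ga''}$ with $j$ replaced by $j+k$.
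Integrating over them and summing over $\Ga''$ gives the polynomial $g_{\ga''}(w_v)$,
which does not depend on~$k$. Thus
$$g_{\ga}=g_{\ga'\cdot\ev_{\bullet}^*g_{\ga''}}.$$
By the inductive assumption, this is a polynomial independent of $j$ that represents
$$\ev_{1*}\big(\ga'\cdot\ev_{\bullet}^*\ev_{1*}\ga''\big)=\ev_{1*}\ga.$$
This completes the proof of Proposition~\ref{tree_prp}.

{\it The case $N=0$.}
By the dilaton equation, the integral of $\ga$ is $-1/2$ times the integral of
$\psi_1\pi^*\ga$ over $\M_{0,1}(\bP^{n-1},d)$.
Let $\Ga^+$ be obtained from an unmarked tree $\Ga$ by attaching the marked point to
the vertex~$0$. Then
$$W_{\Ga^+}(\psi_1\pi^*\ga)=\big(\deg(0)-2\big)\,W_{\Ga}(\ga).$$
For $\deg(0)\ge3$, this is the dilaton equation on the moduli space of curves at the vertex~$0$.
For $\deg(0)=2$, $\psi_1$ vanishes on the fixed locus.
For $\deg(0)=1$, it follows from the first two cases of~\eqref{Xv_e}.
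The last statement of Theorem~\ref{tree_thm} now follows from~\eqref{tree_e} with $N=1$.\hfill$\Box$

\end{document}
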